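\documentclass{amsproc}
\usepackage{amssymb}
\title[Leading Coefficients for Weyl Groups]{A Bound for the Leading Coefficients of Certain\\ Kazhdan-Lusztig Polynomials of Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\gsn{\mathfrak S_n}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\cb{\mathcal B}
\def\cd{\mathcal D}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lf}[1]{{}_K#1}
\newcommand{\pa}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fact}[1]{\medskip\noindent(#1)}

\begin{document}

\begin{abstract}
Let $\mu(y,w)$ be the leading coefficient of the Kazhdan-Lusztig polynomial $P_{y,w}$ and let $a$ be Lusztig's function. For permutation groups, Xi proved that $\mu(y,w)\le1$ if $y<w$ and $a(y)<a(w)$. We prove this bound for all Weyl groups without a component of type $E_7$ or $E_8$, in particular for all classical Weyl groups. For permutation groups we determine these coefficients exactly. We also give a simply laced Coxeter group of rank 4 in which they take every positive integer value.
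\end{abstract}

\maketitle

The leading coefficients $\mu(y,w)$ of the Kazhdan-Lusztig polynomials are the edge weights of the $W$-graph of a Coxeter group [KL]. They can exceed 1 in the permutation group $\gsn$, even for $y,w$ in one left cell [MW], and their maximum grows at least exponentially with $n$ [GLTV]. For large values in affine Weyl groups, see [SX]. On the other hand, Xi [X] showed that
$$y<w\ \text{ and }\ a(y)<a(w)\quad\Longrightarrow\quad\mu(y,w)\le1\eqno(*)$$
in $\gsn$ and in type $\tilde A_{n-1}$. To our knowledge $(*)$ has not been proved for any other series of Weyl groups. The later bounds $\mu(y,w)\le 1$ require one of the elements to be of a special form: $y$ is fully commutative in [Gr] (type $\tilde A$) and [Ge] (type $D$), and $w$ is a Deodhar element in [J].

Here we prove $(*)$ in types $B_n$, $C_n$, $D_n$, $G_2$, $F_4$ and $E_6$, see Theorem 1.4. We have not been able to decide types $E_7$ and $E_8$. For $\gsn$ we find exactly which of the pairs in $(*)$ have $\mu(y,w)=1$, see Theorem 1.5. For these pairs this answers the two questions with which [X] begins. Theorem 1.6 shows that for Coxeter groups in general $(*)$ is false, whatever constant is put in place of 1.

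Xi's proof moves the pair $(y,w)$ by star operations until the descent sets differ. We use his idea for $F_4$ and $E_6$. In types $B_n$ and $D_n$ the star operations do not separate the left cells in general, and we argue differently. We read $\mu(y,w)$ from the first order term of a central idempotent of the Hecke algebra (section 2), and estimate this term by the branching rule (section 3). At order zero, the method goes back to the crystal limit of [DJM] and to the leading coefficients of characters and matrices in [L5] and [GJ].

\section{Preliminaries}

We fix notation, recall what we need about cells, and state the results. General references are [KL] and [L3].

\pa{1.1.} Let $(W,S)$ be a Coxeter group with length function $l$ and Bruhat order $\le$. Put $v=q^{-1/2}$. The standard basis $\{T_w\}$ of the Hecke algebra $H$ is normalized by $(T_s-v^{-1})(T_s+v)=0$ for $s\in S$. Then
$$C_w=\sum_{y\le w}v^{l(w)-l(y)}P_{y,w}T_y$$
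is the only bar-invariant element of $T_w+\sum_y v\Z[v]T_y$, and $\mu(y,w)$ is the coefficient of $vT_y$ in $C_w$. Thus $\mu(y,w)=0$ unless $y<w$ and $l(w)-l(y)$ is odd.

\pa{1.2.} The preorders $\le_L,\le_R,\le_{LR}$ are directed as in [KL], so that the $C_z$ with $z\le_Rw$ span a right ideal. Write $C_xC_y=\sum h_{x,y,z}C_z$. Then $a(z)$ is the least integer such that $v^{a(z)}h_{x,y,z}\in\Z[v]$ for all $x,y$. The constant terms $\gamma_{x,y,z^{-1}}$ of these polynomials are the structure constants of Lusztig's algebra $J$, which we take over $\R$, with basis $\{t_w\}$. Let $\cd$ be the set of distinguished involutions. The following facts and their mirror images hold in a Weyl group.

\fact{a} If $z\le_{LR}w$, then $a(z)\ge a(w)$, with equality only if $z\sim_{LR}w$. If $z\le_Rw$ and $a(z)=a(w)$, then $z\sim_Rw$ ([L1], [L2]).

\fact{b} If $\mu(y,w)\ne0$ and $a(y)<a(w)$, then $w\le_Ry$ (Springer, see [X, 1.3(a)]).

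\fact{c} We have $\gamma_{x,y,z}=\gamma_{y,z,x}=\gamma_{y^{-1},x^{-1},z^{-1}}\in\mathbf N$, and $t_xt_{z^{-1}}\ne0$ if $x\sim_Lz$. Each right cell contains one $D\in\cd$, and $t_Dt_x$ equals $t_x$ if $x\sim_RD$ and 0 otherwise ([L2], [L3, Ch.~18]).

\pa{1.3.} Let $W$ be any Coxeter group and $K\subseteq S$. Write $w=\lf w\,d_w$ with $\lf w\in W_K$ and $d_w$ minimal in $W_Kw$. We call $\lf w$ the left factor of $w$. The right factor $w_K$ is defined in the same way from $wW_K$. Geck proved the following (see [G1], and [G2, \S4] for nonnegative weights).

\fact{a} We have $C_w=C_{\lf w}T_{d_w}+\sum_z p_{z,w}C_{\lf z}T_{d_z}$ with $p_{z,w}\in v\Z[v]$, where the sum is over the $z\notin W_Kw$ with $\lf z\le_R\lf w$. Moreover $z\le_Rw$ implies $\lf z\le_R\lf w$.

\medskip

For $y\notin W_Kw$ it follows that $\mu(y,w)$ is the coefficient of $v$ in $p_{y,w}$. Using 1.2(a) we get:

\fact{b} If $y\in W_Kw$, then $\mu(y,w)=\mu(\lf y,\lf w)$, and $y<w$ is equivalent to $\lf y<\lf w$. If $W_K$ is a Weyl group, $\mu(y,w)\ne0$ and $a(\lf y)<a(\lf w)$, then $y\in W_Kw$.

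\fact{c} Let $W$ be a Weyl group, $\mu(y,w)\neq0$ and $a(y)<a(w)$. Then either $\lf y\sim_R\lf w$, or $a(\lf y)<a(\lf w)$ and $y\in W_Kw$.

\medskip

Indeed, in (c) we have $\lf w\le_R\lf y$ by 1.2(b) and (a). Similar statements hold for right factors. We can now state the main result.

\pa{1.4. Theorem.} {\it Let $W$ be a Weyl group with no component of type $E_7$ or $E_8$. If $y<w$ and $a(y)<a(w)$, then $\mu(y,w)\le1$.

More generally, let $W$ be any Coxeter group and let $W_K$ be such a Weyl group. If $y<w$ and $a(\lf y)<a(\lf w)$, then $\mu(y,w)\le1$.}

\medskip

For $w\in\gsn$, let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of the word $w(1)\cdots w(n)$ under row insertion. Their fibres are the right cells and the left cells, respectively. A box in row $i$ of $P(w)$ contributes $i-1$ to $a(w)$, see [X, 1.5].

For $1\le i,j\le n$, let $w^{ij}$ be the permutation obtained by standardizing the subword of $w(1)\cdots w(i)$ formed by the letters $\le j$. We say that $y$ and $w$ \emph{agree outside $(i,j)$} if their graphs coincide outside $[1,i]\times[1,j]$. In this case $y^{ij}$ and $w^{ij}$ lie in the same group $\mathfrak S_k$.

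\pa{1.5. Theorem.} {\it Let $y,w\in\gsn$ with $y<w$ and $a(y)<a(w)$. Then $\mu(y,w)=1$ if there are $i,j$ such that

(1) $y$ and $w$ agree outside $(i,j)$, and

(2) $P(w^{ij})$ and $Q(w^{ij})$ are obtained from $P(y^{ij})$ and $Q(y^{ij})$ by moving the largest entry down to the end of the next row.

\noindent Otherwise $\mu(y,w)=0$.}

\medskip

Given $(i,j)$, each of $y,w$ determines the other. So for a fixed $y$, or a fixed $w$, one finds all these edges of the $W$-graph by inspecting at most $n^2$ candidates.

\pa{1.6. Theorem.} {\it Let $W$ be the simply laced Coxeter group whose graph is a triangle $s_0,s_1,s_2$ together with a vertex $t$ joined only to $s_0$. For every integer $k\ge1$ there are $y<w$ in $W$ with $a(y)<a(w)$ and $\mu(y,w)=k$.}

\section{A description of $\mu(y,w)$ by central idempotents}

In this section $W$ is a Weyl group. Here and in section 3, $H$ is taken over $\R((v))$, where it is split semisimple.

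\pa{2.1.} We order $\R((v))$ so that $v$ is a positive infinitesimal. We write $f\sim g$ if $f/g\in1+v\R[[v]]$, and $f\asymp g$ if $f/g$ is a unit of $\R[[v]]$.

Let $\tau(h)$ be the coefficient of $T_1$ in $h$, and let $h\mapsto h^*$ be the anti-involution with $T_w^*=T_{w^{-1}}$. The $T_w$ are orthonormal for the form $\ip h{h'}=\tau(h^*h')$. Multiplication by $h$, on either side, is adjoint to multiplication by $h^*$. The form is positive definite, so central idempotents act as orthogonal projections.

A vector or an operator is \emph{integral} if its entries in the standard basis lie in $\R[[v]]$. Orthogonal projections and partial isometries are integral. The constant term of an integral operator $U$ is written $[U]$. It acts on the real space $J$, where the $t_w$ are orthonormal and $t_w$ stands for $T_w$ modulo $v$.

Let $e_\la$ be the central idempotent of an irreducible representation $\la$. For a two-sided cell $c$ we write $\la\in c$ if $\la$ occurs in the cell module of $c$, and we put $e_c=\sum_{\la\in c}e_\la$. We use the same symbols for the multiplication operators.

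\pa{Lemma 2.2.} {\it (a) $[e_c]$ is the projection onto the span of the $t_x$, $x\in c$. If $y\ne w$ both lie in $c$, then $\ip{e_cT_y}{T_w}=O(v^2)$.

(b) Let $y<w$, with exactly one of $y,w$ in $c$. If $a(y)<a(w)$, then
$$\ip{e_cT_y}{T_w}=\pm\mu(y,w)v+O(v^2),$$
with the sign $+$ when $w\in c$. If $a(y)\ge a(w)$, then $\ip{e_cT_y}{T_w}=O(v^2)$.}

\medskip

{\it Proof:} List the two-sided cells by decreasing value of $a$, breaking ties in any way. If $Z$ is the union of an initial segment, the $C_z$ with $z\in Z$ span a two-sided ideal. The orthogonal projection onto it is
$$e_Z=\sum_{c\subseteq Z}e_c=U(U^{\rm t}U)^{-1}U^{\rm t},$$
where $U$ is the matrix with columns $C_z=T_z+v\sum_x\mu(x,z)T_x+O(v^2)$, $z\in Z$. In block form with respect to $Z$ and $W-Z$, this gives
$$e_Z=\begin{pmatrix}1&vM^{\rm t}\\ vM&0\end{pmatrix}+O(v^2),\qquad M=(\mu(x,z))_{x\notin Z,\ z\in Z}.$$
Now take the segment ending with $c$ and use $e_c=e_Z-e_{Z-c}$. This proves (a) and the first part of (b). For the second part, list the cell of $y$ before that of $w$ and note that $\mu(w,y)=0$. The lemma is proved.

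\pa{Lemma 2.3.} {\it (a) For $x\in c$, multiplication by $v^{a(c)}e_cC_x$ is integral, and its constant term is multiplication by $t_x$ in $J$.

(b) We have $v^{-a(c)}e_c=\sum_{D\in\cd\cap c}T_D+O(v)$. For $\la\in c$, the operator $[e_\la]$ is multiplication by a central idempotent of $J$, and $\tau(e_\la)\asymp v^{2a(c)}$.}

\medskip

{\it Proof:} Part (a) follows from $e_cC_xC_y=\sum_{z\in c}h_{x,y,z}e_cC_z$ and Lemma 2.2(a). Let $e$ be $e_c$ or $e_\la$, and write $e=\sum_{x\in c}r_xv^{a(c)}e_cC_x$. The operator $e$ is integral and the operators $t_x$ are linearly independent. So $r_x\in\R[[v]]$, and $[e]$ is multiplication by $\sum r_x(0)t_x$, on either side. This element is nonzero, and for $e=e_c$ it equals $\sum_{D\in\cd\cap c}t_D$. Since $v^{-a(c)}e=\sum r_x(0)T_x+O(v)$ and $\tau(e)=\ip ee$, the lemma is proved.

\section{Groups of classical type}

In this section we treat the pairs which 1.3(c) does not reduce to smaller rank. The result is Proposition 3.7.

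\pa{3.1.} In types $B$ and $D$, let $W_n$ be the Coxeter group of type $B_n$, with generators $s_0,\dots,s_{n-1}$ and $(s_0s_1)^4=1$. We impose $(T_{s_0}-v^{-b})(T_{s_0}+v^b)=0$, where $b=1$ in type $B$ and $b=0$ in type $D$. In $l(w)$ we count the letter $s_0$ with weight $b$.

For $b=0$, the Weyl group of type $D_n$ has index 2 in $W_n$. Its elements $x$ keep their $C_x$ and $a(x)$, and $C_{s_0x}=T_{s_0}C_x$. The left cells of $W_n$ are the sets $\Gamma\cup s_0\Gamma$, where $\Gamma$ is a left cell in type $D_n$, and they afford the induced modules. So 1.2, 1.3 and section 2 remain valid for $W_n$.

In type $A$, let $W_n=\gsn$ and $b=0$.

Put $X_1=T_{s_0}$ (in type $A$, $X_1=1$) and $X_{i+1}=T_{s_i}X_iT_{s_i}$. The irreducible representations are indexed by the pairs of partitions $\la=(\la^+,\la^-)$ of total size $n$. In type $A$ the component $\la^-$ is omitted throughout. The box in row $i$ and column $j$ has \emph{position} $p=j-i$ if it is in $\la^+$, and $p=j-i-b$ if it is in $\la^-$. Its \emph{eigenvalue} is $\pm v^{-b}q^p$, with the sign of its component. We have (see [H], [AK]):

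\fact{a} The restriction of $\la$ to the Hecke algebra of $W_{n-1}$ is the multiplicity free sum of the representations obtained by removing one box. On each summand, $X_n$ acts by the eigenvalue of the removed box.

\medskip

The addable and removable boxes of $\la$ have distinct eigenvalues, and we identify them with their eigenvalues.

\pa{3.2.} For $r\in\Z+\frac12$, let $N^\pm(r)$ be the number of addable boxes of $\la^\pm$ of position $<r$ minus the number of removable ones of position $<r$. Then $N^\pm(r)\in\{0,1\}$. The partition $\la^\pm$ has an addable (resp. removable) box at $p$ exactly when $(N^\pm(p-\frac12),N^\pm(p+\frac12))$ is $(0,1)$ (resp. $(1,0)$). Put $N=N^++N^-$. Up to a shift, the zero sets of $N^+$ and $N^-$ are the rows of Lusztig's symbol of $\la$. His results on families and left cell modules ([L7, Ch.~4, 5], [L4], [L3, Ch.~22, 23]) then read as follows.

\fact{a} Two representations belong to the same two-sided cell if and only if they have the same function $N$, or equivalently the same multiset of positions.

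\medskip

We identify a two-sided cell $\nu$ with this multiset, so that $\nu\pm p$ has an evident meaning. In types $B$ and $D$, the set $Y=\{r\mid N(r)=1\}$ has $2\delta+b$ elements for some $\delta$. Each $\la\in\nu$ gives $r\in Y$ the sign for which $N^\pm(r)=1$. This identifies the $\la\in\nu$ with the sign functions on $Y$ having $\delta$ plus signs.

\fact{b} To each left cell in $\nu$ there corresponds a diagram of $\delta$ arcs and $b$ rays in a half plane, pairwise disjoint, whose set of endpoints is $Y$. The cell module is the multiplicity free sum of the $2^\delta$ representations $\la\in\nu$ which give opposite signs to the ends of every arc. For each $\la\in\nu$, the leading coefficient $f_\la$ of the Schur element is $2^\delta$.

\medskip

Let $\cb=\Gamma_1^{-1}\cap\Gamma_2$, where $\Gamma_1,\Gamma_2$ are left cells in $\nu$, and let $\Sigma$ be the set of common constituents of their modules. Draw the two diagrams on opposite sides of the real line, as in [BS]. We get some closed curves and $b$ unbounded curves. Read the sign at $r$ as the direction in which a curve crosses the line. Then $\Sigma$ is the set of all orientations of these curves, except that the orientation of the unbounded curve is prescribed. Each curve separates the plane, so we have:

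\fact{c} If $r,r+1\in Y$ lie on one curve, then all $\la\in\Sigma$ give them opposite signs. If $r,r+1,r+2\in Y$ and the curve through $r+1$ contains neither $r$ nor $r+2$, then these points lie on three different curves.

\pa{Lemma 3.3.} {\it In types $B$ and $D$, the operator $[e_\la]$ preserves the span $\R\cb$ of the $t_x$, $x\in\cb$. Its matrix on $\R\cb$ is zero if $\la\notin\Sigma$, and has all entries $\pm1/|\Sigma|$ if $\la\in\Sigma$. The parity of $l$ is constant on $\cb$.}

\medskip

{\it Proof:} We have $\R\cb=t_{D_1}Jt_{D_2}$ with $D_i\in\cd\cap\Gamma_i$, and $Jt_{D_i}$ corresponds to the cell module of $\Gamma_i$ ([L3, Ch.~21]). So $[e_\la]$ has rank 1 on $\R\cb$ for $\la\in\Sigma$ and rank 0 otherwise, and $|\cb|=|\Sigma|$.

The $2^\delta$ elements $t_z$, $z\in\Gamma_1^{-1}\cap\Gamma_1$, form a group (cf. [L5]). Indeed, they are the basis of a commutative based ring. By the orthogonality relations ([L7, 5.8]) and 3.2(b), each character $\chi$ of this ring satisfies $\sum_z\chi(t_z)\chi(t_{z^{-1}})=2^\delta$. The Perron-Frobenius character has all $\chi(t_z)\ge1$, hence all $\chi(t_z)=1$. Thus $t_zt_{z^{-1}}=t_{D_1}$.

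This group permutes the $t_x$, $x\in\cb$. It does so transitively: by 1.2(c) some $t_z$ occurs in $t_{x'}t_{x^{-1}}$, and then $t_{x'}$ occurs in $t_zt_x$. The group preserves the line $[e_\la]\R\cb$ for $\la\in\Sigma$. So the coordinates of a vector on this line have equal absolute values, which gives the entries of $[e_\la]$.

The ring automorphism $v\mapsto-v$, $T_x\mapsto(-1)^{l(x)}T_x$ fixes each $v^bX_i$. It therefore fixes $e_\la$, which is a polynomial in these elements over $\mathbf Q(q)$. Hence $[e_\la]$ commutes with the operator ${\rm sgn}:t_x\mapsto(-1)^{l(x)}t_x$. For $\la\in\Sigma$ no entry of $[e_\la]$ on $\R\cb$ vanishes, so ${\rm sgn}$ is a scalar on $\R\cb$. The lemma is proved.

\pa{3.4.} Let $n\ge2$, $s=s_{n-1}$, $K=S-\{s\}$ and $X=X_n$. Let $H\supset H'\supset H''$ be the Hecke algebras of $W_n$, $W_{n-1}=W_K$ and $W_{n-2}$. The double cosets of $W_K$ give an orthogonal decomposition into $H'$-bimodules
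$$H=H'\oplus H'X\oplus H'T_sH',$$
where $H'X$ is omitted in type $A$. The last summand has the basis $T_{dusd'}=T_dT_uT_sT_{d'}$. Here $u\in W_{n-2}$, and $d,d'\in W_K$ are minimal in $dW_{n-2}$ and $W_{n-2}d'$. We call $u$ the \emph{middle factor} of $dusd'$. Since $T_s$ commutes with $H''$, the last summand is the orthogonal sum of the bimodules $H'e_\rho T_sH'$, where $\rho$ runs over the irreducible representations of $H''$.

Fix a two-sided cell $\nu$ of $W_K$ with its function $N$, and put
$$A(p)=\sum_{r<p}N(r).$$
Let $\la\in\nu$. The letters $\al$ and $\be$ will denote addable and removable boxes of $\la$, respectively. The orthogonal projection $H\to H'$ is a bimodule map, so it sends $e_\la e_{\la+\al}$ to $m(\al)e_\la$ for a scalar $m(\al)$, and $m(\al)>0$. Let $M_\la$ be the space of functions on the set of addable boxes, with the form $\sum_\al m(\al)f(\al)g(\al)$. By 3.1(a), the map $h\otimes f\mapsto hf(X)$ is an isometry of bimodules
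$$e_\la H'\otimes M_\la\ \cong\ e_\la He_\la.$$
Put $g_\be(\al)=\al/(\al-\be)$, $g_0(\al)=1$ and $g_\infty(\al)=\al$. For an addable or removable box $\eta$, let $\ep(\eta)$ be $1$ if $-\eta$ is removable, $-1$ if $-\eta$ is addable, and $0$ otherwise.

\pa{Lemma 3.5.} {\it (a) The parts of $e_\la He_\la$ lying in $H'$, $H'X$ and $H'e_{\la-\be}T_sH'$ correspond to the lines of $M_\la$ spanned by $g_0$, $g_\infty$ and $g_\be$.

(b) If $\al$ has position $p$, then $m(\al)\sim2^{\ep(\al)}v^{2A(p)}$ and $a(\nu+p)=a(\nu)+A(p)$.

(c) If $\be$ has position $p$, then $\ip{g_\be}{g_\be}\sim2^{\ep(\be)}v^{2A(p)}$ and $a(\nu-p)=a(\nu)-A(p)+1$.}

\medskip

{\it Proof:} Multiply $XT_s=T_sX_{n-1}+(v^{-1}-v)X$ on both sides by $f=e_\la e_{\la-\be}$. We get $fT_sf=(v^{-1}-v)fg_\be(X)$. So the subspaces of $M_\la$ in (a) contain the stated vectors. They are mutually orthogonal and their number is $\dim M_\la$. This proves (a).

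Consider $\Phi(z)=\sum_\al m(\al)\al/(\al-z)$. We have $\Phi(0)=1$ and $\Phi(\be)=\ip{g_0}{g_\be}=0$. At infinity $\Phi=O(z^{-1})$, and in types $B,D$ even $\Phi=O(z^{-2})$, since $\ip{g_0}{g_\infty}=0$. Hence $\Phi(z)=\prod_\be(1-z/\be)/\prod_\al(1-z/\al)$, and therefore
$$m(\al)=\frac{\prod_\be(1-\al/\be)}{\prod_{\al'\ne\al}(1-\al/\al')},\qquad
\ip{g_\be}{g_\be}=\be\Phi'(\be)=-\frac{\prod_{\be'\ne\be}(1-\be/\be')}{\prod_\al(1-\be/\al)}.$$
Let $\eta\ne\eta'$ be boxes with positions $p,p'$. The leading term of $1-\eta/\eta'$ is $\pm q^{p-p'}$, $2$ or $1$, according as $p>p'$, $p=p'$ or $p<p'$. Both displayed quantities are positive, so their leading terms are as stated.

Finally, $m(\al)\tau(e_\la)=\tau(e_\la e_{\la+\al})$ is a positive rational multiple of $\tau(e_{\la+\al})$. So Lemma 2.3(b) gives $a(\nu+p)$. The same formula, applied to $\nu-p$ in place of $\nu$, gives $a(\nu-p)$. The lemma is proved.

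\medskip

{\bf Remark.} The formula for $m(\al)$ is a $q$-analogue of Kerov's formula for the transition measure [K]. The squared cosines used below are similar to the probabilistic local rules in [AF].

\pa{3.6.} We treat $0$ and $\infty$ as extra removable boxes of positions $-\infty$ and $+\infty$, with $\ep(0)=0$ and $A(-\infty)=0$. In type $A$ only $0$ is used. Put
$$\kappa(p,p')=\sum_{p<r<p'}N(r)\quad(p\le p'),\qquad\kappa(p,p')=\sum_{p'<r<p}(2-N(r))\quad(p'\le p).$$
Let $\be$ and $\al$ have positions $p$ and $p'$. The squared cosine of the angle between $g_\be$ and the indicator function of $\al$ is $\omega(\be,\al)=m(\al)g_\be(\al)^2/\ip{g_\be}{g_\be}$. Lemma 3.5 gives:

\fact{a} $\omega(\be,\al)\asymp v^{2\kappa(p,p')}$. If $p<p'$, then $\omega(\be,\al)\sim2^{\ep(\al)-\ep(\be)}v^{2\kappa(p,p')}$.

\medskip

For $\be=\infty$ we have used $\ip{g_\infty}{g_\infty}=1$ and the fact that $A(p')=2p'+b$ for large $p'$.

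Let $G$ be the projection $h\mapsto e_\nu he_\nu$ of $H$. Let $F_{-\infty}$, $F_{+\infty}$ and $F_p$ be the orthogonal projections onto $H'$, $H'X$ and $H'e_{\nu-p}T_sH'$. The operator $F_p$ acts as $e_{\nu-p}$ on middle factors, and $G$ is the product of the actions of $e_\nu$ on left and right factors. By Lemma 2.2(a), all these operators have diagonal constant terms.

Call an integer $p$ \emph{critical} if $N(p-\frac12)=N(p+\frac12)=1$. The image of $G$ is the orthogonal sum of the blocks $e_\la He_{\la'}$ with $\la,\la'\in\nu$. If $\la\ne\la'$ and the block is not zero, then $\la'=\la-\be+\al$, and $\al,\be$ have the same position by 3.2(a). Thus:

\fact{b} A nonzero block with $\la\ne\la'$ lies in the images of $F_p$ and $e_{\nu+p}$ for some critical $p$.

\medskip

On a block with $\la=\la'$, the operator $e_{\nu+p'}F_p$ acts through $M_\la$. Its squared Hilbert-Schmidt norm on $M_\la$ is $\sum\omega(\be,\al)$, summed over the $\be$ at $p$ and the $\al$ at $p'$. Hence:

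\fact{c} If $p\ne p'$, the square of every entry of $e_{\nu+p'}F_pG$ is at most $\max_{\la\in\nu}\sum\omega(\be,\al)$. In particular this operator is $O(v^{\kappa(p,p')})$.

\medskip

Let $z\in W_n$ have its left and right factors in $\nu$, so that $[G]t_z=t_z$. If $c$ is the two-sided cell of $z$, then $e_ce_\nu\ne0$, so $c=\nu+p'$ for some $p'$. Likewise $[F_p]t_z=t_z$ for a unique $p\in\Z\cup\{\pm\infty\}$. We call $p$ the \emph{source} and $p'$ the \emph{target} of $z$. Some $\la\in\nu$ has an addable box at $p'$. From this and (c) we get:

\fact{d} If $z$ has source $p$ and target $p'$, then $\kappa(p,p')=0$ and $N(p'-\frac12)\le1\le N(p'+\frac12)$.

\pa{Proposition 3.7.} {\it Let $y<w$ in $W_n$ satisfy $a(y)<a(w)$, $\lf y\sim_R\lf w$ and $y_K\sim_Lw_K$. Then $\mu(y,w)\le1$. In type $A$, we have $\mu(y,w)=1$ if and only if $a(w)=a(y)+1$.}

\medskip

{\it Proof:} Let $c_1$ and $c_2$ be the two-sided cells of $y$ and $w$. Each is obtained by adding one position to the cell of the left factors, and also by adding one position to the cell of the right factors. As $c_1\ne c_2$, all four factors lie in one cell $\nu$, the intersection of the multisets $c_1$ and $c_2$. Let $\cb\subseteq\nu$ be the intersection of the right cell of $\lf y$ with the left cell of $y_K$.

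Let $y$ have source $p$ and target $p_1$, and let $w$ have source $p'$ and target $p_2$. Then $A(p_2)-A(p_1)=a(w)-a(y)>0$, so $p_1<p_2$. We claim that
$$p<p_2\quad\text{and}\quad p\le p'.$$
We use 3.6(d). If $p\ge p_2$, then $\kappa(p,p_1)=0$ gives $N(p_2-\frac12)=2$, which is impossible. If $p'\le p_1$, then $\kappa(p',p_2)=0$ gives $N(p_1+\frac12)=0$, which is also impossible. So if $p'<p$, then $p_1<p'<p<p_2$, and $N(p-\frac12)$ is both 2 and 0. This proves the claim.

Put $U=e_{c_2}F_pG$. Next we show:

\fact{a} $\ip{UT_y}{T_w}=\mu(y,w)v+O(v^2)$.

\medskip

The three factors of $U$ are diagonal modulo $v$. By Lemma 2.2, the $(w,y)$-entry of $e_{c_2}$ is $\mu(y,w)v+O(v^2)$ and that of $G$ is $O(v^2)$. The $(w,y)$-entry of $F_p$ is zero unless $y=dusd'$ and $w=du'sd'$ with the same $d,d'$. In that case $u<u'$ by 1.3(b), applied twice to $y=(ds)(ud')$ and $w=(ds)(u'd')$. Also $a(u)\ge a(u')$, by Lemma 3.5(c) and $p\le p'$. So this entry is $O(v^2)$ by Lemma 2.2. Since $[F_p]$ and $[G]$ fix $t_y$, (a) follows.

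For an addable box $\al$ of $\la\in\nu$, the map $H'\to H$, $h\mapsto m(\al)^{-1/2}he_\la e_{\la+\al}$, is a partial isometry and a bimodule map. Let $j_{\la,\al}$ be its constant term.

\fact{b} The vectors $j_{\la,\al}^{\rm t}t_y$ and $j_{\la,\al}^{\rm t}t_w$ lie in $\R\cb$. If $\al$ has position $p_i$, then ${\rm sgn}\circ j_{\la,\al}=(-1)^{A(p_i)}j_{\la,\al}\circ{\rm sgn}$.

\medskip

Indeed, for $D\in\cd\cap\nu$, left multiplication by $v^{a(\nu)}e_\nu C_D$ has as constant term the projection onto the span of the $t_z$ with $\lf z\sim_RD$, by Lemma 2.3(a). Bimodule maps intertwine these projections and their right-handed versions. This gives the first assertion. For the second, apply the automorphism in the proof of Lemma 3.3, noting that $m(\al)^{1/2}\in v^{A(p_i)}\R[[v^2]]$.

Put $k=\kappa(p,p_2)$. If $k\ge2$, then $\mu(y,w)=0$ by (a) and 3.6(c).

\medskip

{\it Type $A$.} Here $N\le1$, so $p\le p_1$ and $k=a(w)-a(y)$. Suppose $k=1$. There is only one $\la\in\nu$, and it has unique boxes $\be,\al_1,\al_2$ at $p,p_1,p_2$. By 3.6(a) we have $\omega(\be,\al_1)\sim1$ and $\omega(\be,\al_2)\sim v^2$. So $[v^{-1}U]=\pm j_{\la,\al_2}j_{\la,\al_1}^{\rm t}$. Now $t_y$ and $t_w$ lie in the images of $j_{\la,\al_1}$ and $j_{\la,\al_2}$. Hence $j_{\la,\al_1}^{\rm t}t_y$ and $j_{\la,\al_2}^{\rm t}t_w$ are unit vectors in $\R\cb$, which is a line. Thus $\mu(y,w)=1$.

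\medskip

From now on we are in type $B$ or $D$. There are three cases.

\medskip

{\it Case 1: $k=0$.} Then $N=0$ between $p$ and $p_2$. As $N(p_1+\frac12)\ge1$, we have $p_1<p$, and so $N=2$ between $p_1$ and $p$. Hence $A(p_2)-A(p_1)$ is even, and neither $p_1$ nor $p_2$ is critical.

By 3.6(b), $t_y$ lies in the sum of the images of the $j_{\la,\al}$ with $\al$ at $p_1$. So one of the vectors $j_{\la,\al}^{\rm t}t_y$ is nonzero. By (b) and Lemma 3.3, we get $l(y)\equiv l(x)+A(p_1)\pmod2$ for all $x\in\cb$. In the same way $l(w)\equiv l(x)+A(p_2)\pmod 2$. So $l(w)-l(y)$ is even and $\mu(y,w)=0$.

\medskip

{\it Case 2: $k=1$, and $p,p_2$ are not both critical.} By (a) and 3.6(a),(c), for some $\la\in\nu$ we have
$$\mu(y,w)^2\le\Bigl(\sum_{\al\text{ at }p_2}2^{\ep(\al)}\Bigr)\Bigl(\sum_{\be\text{ at }p}2^{-\ep(\be)}\Bigr).$$
A sum with two terms equals $\frac12+\frac12$. A sum with one term equals 2 if the position is critical, and 1 otherwise. So $\mu(y,w)^2\le2$, and $\mu(y,w)\le 1$.

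\medskip

{\it Case 3: $k=1$, and $p,p_2$ are critical.} Then $p_1=p$ and $p_2=p+1$, and the points $p-\frac12$, $p+\frac12$, $p+\frac32$ lie in $Y$. For $i=1,2$, let $\nu_i$ be the set of $\la\in\nu$ which give opposite signs to $p_i\pm\frac12$. Such a $\la$ has an addable box $\al_i$ and a removable box $-\al_i$ at $p_i$. The other $\la\in\nu$ have no addable or removable box at $p_i$.

Let $\iota_i$ be the constant term of the map $H'\to H$, $h\mapsto v^{-A(p_i)}he_\nu e_{c_i}$. By Lemma 3.5(b),
$$\iota_i=\sqrt2\sum_{\la\in\nu_i}j_{\la,\al_i},\qquad\iota_i^{\rm t}\iota_i=2\pi_i,\qquad\text{where }\pi_i=\sum_{\la\in\nu_i}[e_\la].$$
For $x\in\nu$, the vector $\iota_it_x$ is the constant term of $(v^{a(\nu)}e_\nu C_x)(v^{-a(c_i)}e_{c_i})$. So Lemma 2.3 and 1.2(c) show that the entries of $\iota_i$ are nonnegative integers.

The operator $U$ is zero outside the blocks $e_\la He_\la$ with $\la\in\nu_1\cap\nu_2$. For such a $\la$ put $\be=-\al_1$. Then $g_\be(\al_1)=\frac12$ and $g_\be(\al_2)\sim1$ are positive, and Lemma 3.5 gives $\omega(\be,\al_1)\sim1$ and $\omega(\be,\al_2)\sim4v^2$. Therefore
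$$[v^{-1}U]=2\sum_{\la\in\nu_1\cap\nu_2}j_{\la,\al_2}j_{\la,\al_1}^{\rm t}=\iota_2\iota_1^{\rm t},\qquad\mu(y,w)=\ip{\iota_1^{\rm t}t_y}{\iota_2^{\rm t}t_w}.$$
The two vectors on the right lie in $\R\cb$, have nonnegative integer coordinates, and have squared norm at most 2.

Suppose that $\mu(y,w)\ge2$. Then both vectors equal $\xi=t_x+t_{x'}$ for some $x\ne x'$ in $\cb$. As $\xi$ lies in the images of $\iota_1^{\rm t}$ and $\iota_2^{\rm t}$, we have
$$\ip{\pi_1\pi_2\xi}\xi=\ip\xi\xi=2.$$
On the other hand, $t_y$ occurs in $\iota_1t_x$ and $\iota_1t_{x'}$, and $t_w$ occurs in $\iota_2t_x$ and $\iota_2t_{x'}$. So $2\ip{\pi_it_x}{t_{x'}}=\ip{\iota_it_x}{\iota_it_{x'}}\ge1$ for $i=1,2$. Thus $\pi_i$ is not the identity on $\R\cb$, which means that $\Sigma\not\subseteq\nu_i$. By 3.2(c), the points $p-\frac12$, $p+\frac12$, $p+\frac32$ lie on three different curves. At most one of these curves is unbounded, so exactly a quarter of $\Sigma$ lies in $\nu_1\cap\nu_2$. By Lemma 3.3, the entries of $\pi_1\pi_2$ on $\R\cb$ have absolute value at most $\frac14$. Hence $\ip{\pi_1\pi_2\xi}\xi\le1$, a contradiction.

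The proposition is proved.

\section{Proofs of the theorems}

\pa{4.1. Proof of Theorem 1.4.} The second assertion follows from the first and 1.3(b). In a direct product the function $a$ is additive, and $\mu(y,w)\ne0$ forces $y$ and $w$ to differ in only one factor. So we may assume that $W$ is irreducible.

For the classical types it suffices to prove $(*)$ for the groups $W_n$ of 3.1. We use induction on $n$, the case $n=1$ being clear. Let $\mu(y,w)\ne0$ and $a(y)<a(w)$. If $\lf y\not\sim_R\lf w$, then 1.3(b),(c) give $a(\lf y)<a(\lf w)$ and $\mu(y,w)=\mu(\lf y,\lf w)\le1$. The case $y_K\not\sim_Lw_K$ is symmetric. The remaining case is Proposition 3.7.

In a dihedral group all $P_{y,w}$ with $y\le w$ equal 1. This settles $G_2$.

For $F_4$ and $E_6$ we follow [X, 3.1], with the strings of [L1, \S10] in place of star operations. Call $(y,w)$ \emph{bad} if $\mu(y,w)\ge2$ and $a(y)<a(w)$. The elements of a bad pair have the same left descent set. Indeed, the left descents of $y$ are descents of $w$ by 1.2(b), and a further descent $s$ of $w$ would force $w=sy$ and $\mu(y,w)=1$ ([KL, 2.3.e]).

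Let $K=\{s,t\}$ with $st\ne ts$. The elements with exactly one left descent in $K$ fall into strings $sd,tsd,stsd,\dots$ and $td,std,tstd,\dots$, where $d$ is minimal in $W_Kd$. Each string lies in a left cell. Let $z\mapsto\tilde z$ reverse every string. We claim that if $(y,w)$ is bad and $y,w$ lie in strings, then $(\tilde y,\tilde w)$ is bad.

First, $y\notin W_Kw$ by 1.3(b). Now work modulo the span of the $C_z$ for which $s$ and $t$ are both left descents of $z$. For $z$ in a string, left multiplication by $C_s+C_t-v-v^{-1}$ sends $C_z$ to the sum of the $C_{z'}$ over the neighbours $z'$ of $z$ in the string. It acts in the same way on the elements $C_{\lf z}T_{d_z}$. Hence a Chebyshev polynomial in this operator reverses all strings in both families. Applying it to the expansion in 1.3(a), we get $p_{\tilde y,\tilde w}=p_{y,w}$. So $\mu(\tilde y,\tilde w)=\mu(y,w)$, and the claim follows.

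Thus the elements of a bad pair have the same left descent set after any sequence of reversals. In the language of [GH], $y^{-1}$ and $w^{-1}$ lie in the same $\tilde\tau$-cell. Computer calculations have shown that the $\tilde\tau$-cells are exactly the left cells in type $E_6$ ([T], [GH, \S5]) and in type $F_4$ ([GH, \S6]). So $a(y)=a(w)$, and there is no bad pair. The theorem is proved.

\pa{4.2. Proof of Theorem 1.5.} Let $K=\{s_1,\dots,s_{n-2}\}$. The word of $\lf w$ is that of $w$ with the letter $n$ deleted, and $P(\lf w)$ is $P(w)$ with $n$ deleted. Moreover $y\in W_Kw$ means $y^{-1}(n)=w^{-1}(n)$. Similar statements hold for $w_K$, the last position and $Q$.

Suppose that (1) and (2) hold. Delete the letters $>j$ one at a time, starting with the largest. Then delete the remaining letters which stood in positions $>i$, starting with the last. By (1) and 1.3(b), we get $y^{ij}<w^{ij}$ and $\mu(y,w)=\mu(y^{ij},w^{ij})$. By (2), Proposition 3.7 applies to this pair and $a(w^{ij})=a(y^{ij})+1$. So $\mu(y,w)=1$.

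Conversely, suppose that $\mu(y,w)\ne0$. We use induction on $n$. If $\lf y\not\sim_R\lf w$, then $y^{-1}(n)=w^{-1}(n)$ by 1.3(c), and induction gives a pair $(i,j)$ for $\lf y,\lf w$. Replacing $i$ by the position in $y$ of the $i$-th letter of $\lf y$, we get a pair for $y,w$. The case $y_K\not\sim_Lw_K$ is symmetric. In the remaining case the tableaux of $y$ and $w$ differ only in the place of $n$, and $a(w)=a(y)+1$ by Proposition 3.7. So $n$ moves down by one row, and we can take $i=j=n$. The theorem is proved.

\pa{4.3. Proof of Theorem 1.6.} Put $K=\{s_0,s_1,s_2\}$ and $I=\{s_1,s_2\}$. Let $u$ be the longest element of $W_I$, and define the bar-invariant scalar $\pi$ by $C_u^2=\pi C_u$. The group $W_K$ has type $\tilde A_2$. Its double cosets under $W_I$ are indexed by the dominant weights $\la$ in the root lattice of $\mathfrak{sl}_3$. Let $n_\la$ be the longest element of the double coset and $V_\la$ the irreducible module of highest weight $\la$. Lusztig proved in [L6, \S8] that
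$$\pi^{-1}C_{n_\la}C_{n_{\la'}}=\sum_{\la''}[V_\la\otimes V_{\la'}:V_{\la''}]\,C_{n_{\la''}}.$$
Take $\la=(k-1)\theta$, where $\theta$ is the highest root, and put $y=n_\la$. The Littlewood-Richardson rule gives $[V_\la\otimes V_\la:V_\la]=k$.

Write $y=du=ud'$ and $C_y=hC_u=C_uh'$. Here $h=T_d+O(v)$ and $h'=T_{d'}+O(v)$ are combinations of the $T_x$, $x\in W_K$, with $x$ minimal in $xW_I$ and in $W_Ix$, respectively. Put $w=dutd'$. Since $C_t=T_t+v$ commutes with $C_u$, we have
$$\pi^{-1}C_yC_tC_y=hC_uT_th'+v\sum_{\la''}[V_\la\otimes V_\la:V_{\la''}]\,C_{n_{\la''}}.$$
As $W_K\cap tW_Kt=W_I$, lengths add in all the products of standard basis elements arising in $hC_uT_th'$. So this term is supported on $W_KtW_K$ and equals $T_w+O(v)$. The left side is bar-invariant, hence it is $C_w$. The coefficient of $vT_y$ gives $\mu(y,w)=k$, and in particular $y<w$.

Since $V_\la$ is self-dual, $C_u$ occurs in $C_y^2$, so $y\sim_{LR}u$. Also $w\le_{LR}ut$. In any crystallographic Coxeter group, $z\le_{LR}z'$ implies $a(z)\ge a(z')$, and $a$ agrees with $l$ on the longest element of a finite parabolic subgroup ([L1, \S5], [L2, \S1]). Therefore $a(y)=3$ and $a(w)\ge a(ut)=4$. The theorem is proved.

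\pa{4.4.} We end with a question. Does $(*)$ hold in types $E_7$ and $E_8$, and in all affine Weyl groups? By 4.1, the two elements of a counterexample in $E_7$ or $E_8$ would have the same generalized $\tau$-invariants on both sides.

\begin{thebibliography}{GLTV}

\bibitem[AF]{AF} F. Aigner and G. Frieden, {\it $q$RS$t$: A probabilistic Robinson-Schensted correspondence for Macdonald polynomials}, arXiv:2009.03526.

\bibitem[AK]{AK} S. Ariki and K. Koike, {\it A Hecke algebra of $(\Z/r\Z)\wr\gsn$ and construction of its irreducible representations}, Adv. Math. 106 (1994), 216--243.

\bibitem[BS]{BS} J. Brundan and C. Stroppel, {\it Highest weight categories arising from Khovanov's diagram algebra I: cellularity}, Mosc. Math. J. 11 (2011), 685--722.

\bibitem[DJM]{DJM} E. Date, M. Jimbo and T. Miwa, {\it Representations of $U_q(\mathfrak{gl}(n,\mathbf C))$ at $q=0$ and the Robinson-Schensted correspondence}, in: Physics and Mathematics of Strings, World Scientific, 1990, 185--211.

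\bibitem[G1]{G1} M. Geck, {\it On the induction of Kazhdan-Lusztig cells}, Bull. London Math. Soc. 35 (2003), 608--614.

\bibitem[G2]{G2} M. Geck, {\it PyCox: Computing with (finite) Coxeter groups and Iwahori-Hecke algebras}, arXiv:1201.5566.

\bibitem[GH]{GH} M. Geck and A. Halls, {\it On the Kazhdan-Lusztig cells in type $E_8$}, Math. Comp. 84 (2015), 3029--3049; arXiv:1401.6804.

\bibitem[GJ]{GJ} M. Geck and N. Jacon, {\it Representations of Hecke Algebras at Roots of Unity}, Springer, 2011.

\bibitem[Ge]{Ge} T. C. Gern, {\it Leading coefficients of Kazhdan-Lusztig polynomials in type $D$}, arXiv:1304.6074.

\bibitem[GLTV]{GLTV} T. Goertzen, A. Lacabanne, D. Tubbenhauer and P. Vaz, {\it Webs and exponentially large mu-coefficients}, arXiv:2610.34982.

\bibitem[Gr]{Gr} R. M. Green, {\it Leading coefficients of Kazhdan-Lusztig polynomials and fully commutative elements}, J. Algebraic Combin. 30 (2009), 165--171.

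\bibitem[H]{H} P. N. Hoefsmit, {\it Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Thesis, University of British Columbia, 1974.

\bibitem[J]{J} B. C. Jones, {\it Leading coefficients of Kazhdan-Lusztig polynomials for Deodhar elements}, J. Algebraic Combin. 29 (2009), 229--260.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, {\it Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[K]{K} S. V. Kerov, {\it Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. 27 (1993), 104--117.

\bibitem[L1]{L1} G. Lusztig, {\it Cells in affine Weyl groups}, Adv. Stud. Pure Math. 6 (1985), 255--287.

\bibitem[L2]{L2} G. Lusztig, {\it Cells in affine Weyl groups, II}, J. Algebra 109 (1987), 536--548.

\bibitem[L3]{L3} G. Lusztig, {\it Hecke Algebras with Unequal Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

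\bibitem[L4]{L4} G. Lusztig, {\it Sur les cellules gauches des groupes de Weyl}, C. R. Acad. Sci. Paris 302 (1986), 5--8.

\bibitem[L5]{L5} G. Lusztig, {\it Leading coefficients of character values of Hecke algebras}, Proc. Sympos. Pure Math. 47, Part 2 (1987), 235--262.

\bibitem[L6]{L6} G. Lusztig, {\it Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[L7]{L7} G. Lusztig, {\it Characters of Reductive Groups over a Finite Field}, Ann. of Math. Studies 107, Princeton Univ. Press, 1984.

\bibitem[MW]{MW} T. J. McLarnan and G. S. Warrington, {\it Counterexamples to the 0-1 conjecture}, Represent. Theory 7 (2003), 181--195.

\bibitem[SX]{SX} L. Scott and N. Xi, {\it Some non-trivial Kazhdan-Lusztig coefficients of an affine Weyl group of type $\tilde A_n$}, arXiv:0909.3394.

\bibitem[T]{T} C. Tong, {\it Left cells of the Weyl group of type $E_6$}, Comm. Algebra 23 (1995).

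\bibitem[X]{X} N. Xi, {\it The leading coefficient of certain Kazhdan-Lusztig polynomials of the permutation group $\gsn$}, J. Algebra 285 (2005), 136--145; arXiv:math/0401430.

\end{thebibliography}

\end{document}
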